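# Three Loop Scalar Self-Mass during Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-mass-squared of massless, minimally coupled $\varphi^4$ theory on de Sitter background is known through two loops. We obtain the renormalized three loop contribution, for all four Schwinger-Keldysh polarities, in the state that begins as free Bunch-Davies vacuum at $t=0$. Only transients that fall like inverse powers of the scale factor $a$ are discarded. The local part is a polynomial of degree five in $\ln a$, which we find exactly. The nonlocal part is reduced to Taylor coefficients of a single two-fold parameter integral, and its short distance singularities are given in elementary form. The result reproduces the two loop beta function, and its leading logarithms agree with Starobinsky's Langevin equation.

## I. Introduction

Consider a spectator scalar on the expanding patch of de Sitter space,
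$$ds^2=a^2(-d\eta^2+d\vec x\cdot d\vec x),\qquad a=-\frac1{H\eta}=e^{Ht},\tag{1}$$
with Lagrangian
$$\mathcal L=-\Big[\frac12(\partial\varphi)^2+\frac{\lambda}{4!}\varphi^4\Big]\sqrt{-g}+\text{counterterms}.\tag{2}$$
Long wavelength quanta accumulate as the universe inflates, so loop corrections grow like powers of $\ln a$ [1]. Their effect on a small perturbation is governed by the self-mass-squared,
$$a^4\Box\varphi(x)-\int d^4x'\big[M^2_{++}+M^2_{+-}\big](x;x')\,\varphi(x')=0 .\tag{3}$$
Brunier, Onemli and Woodard computed $M^2$ through two loops [2], and Kahya and Onemli used their result to solve (3) at late times [3].

Much has since been learned about the infrared. Starobinsky's stochastic formalism gives the leading logarithms at every order [4,5], and its first corrections are known [6–9]. The two loop self-mass has been resummed [10], and three loop graphs have been evaluated within the stochastic model [11]. Leading logarithms of the two-point function have also been obtained from the sphere [12]. Recent four-dimensional computations of subleading logarithms treat $\langle\varphi^2\rangle$ at order $\lambda$ [9,13], which corresponds to the local part of the two loop self-mass. To our knowledge the renormalized self-mass has not been computed at order $\lambda^3$. That is our task here.

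The two loop graphs either have no internal vertex or depend on only one external point. At three loops one must integrate a vertex between two separated points. One must also evaluate a triangle with two internal vertices, none of whose lines is de Sitter invariant. We handle the first problem with a generating integral, and the second by differentiating along a dilatation.

Section II gives the Feynman rules, and Section III recasts the known lower orders in our notation. Sections IV and V evaluate the nonlocal and local diagrams. Section VI deals with the counterterms and Section VII states the result. Section VIII discusses its consequences and limitations, and checks it. The integrals are worked out in Section IX.

## II. Feynman Rules

We set $H=1$ until Section VII and define
$$\bar\lambda\equiv\frac{\lambda}{16\pi^2},\qquad N\equiv\ln a,\qquad\sigma\equiv\frac{aa'\Delta x^2}{4},\qquad\xi\equiv-\ln\sigma-\frac12 .\tag{4}$$
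Integration points $z,z'$ have logarithmic scale factors $n,n'$. We write $\zeta_j\equiv\zeta(j)$. Polarities enter through $\Delta x^2_{++}=\Delta\vec x^{\,2}-(|\Delta\eta|-i0)^2$, $\Delta x^2_{+-}=\Delta\vec x^{\,2}-(\Delta\eta+i0)^2$ and their conjugates.

The propagator of [1,2] is the sum of an invariant part and a smooth part,
$$g\equiv16\pi^2\,i\Delta=h(\sigma)+2(N+N'),\qquad h\equiv\frac1\sigma+2\xi .\tag{5}$$
Each line gives $g$ and each vertex gives $-\bar\lambda\int_z$, where
$$\int_zF\equiv\frac{i}{16\pi^2}\int_{n>0}d^4z\,a_z^4\,\big[F(z_+)-F(z_-)\big].\tag{6}$$
A function that does not depend on the polarity of $z$ integrates to zero. We write $\delta$ for the unit kernel of this measure, so that $-\Box g=\delta$. Equation (3) becomes $-\Box\varphi+\int_{x'}\Sigma\,\varphi=0$, with $\Sigma=\sum_j\bar\lambda^j\Sigma_j$ and
$$M^2_{+\pm}=\pm\frac{i(aa')^4}{16\pi^2}\,\Sigma_{+\pm},\qquad M^2_{-\mp}=-\big(M^2_{+\pm}\big)^* .\tag{7}$$

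The symbol $\simeq$ means equality up to transients. These are terms that fall like a power of $a$, times logarithms, when $a,a'\to\infty$ at fixed $\sigma$ and $a/a'$. For the two loop stress tensor such terms can be absorbed in the initial state [14].

We define singular products by a Hadamard finite part, in the spirit of [15]. Let $\mu$ be the renormalization scale of [2] and put
$$L\equiv\ln\frac{2\mu}{H},\qquad\sigma_0\equiv e^{1-2L},\qquad\ell\equiv\ln\frac{\sigma}{\sigma_0}.\tag{8}$$
Then $\mathrm{Pf}f$ is the constant term in the Laurent expansion of the distribution $e^{-\alpha\ell}f$ at $\alpha=0$. This operation is de Sitter invariant and commutes with multiplication by smooth functions. It has no effect on mixed polarities. Powers of $g$ and $h$ are always understood in this sense.

Near coincidence the Euclidean form of the measure (6) is $\sigma d\sigma$. A singularity $F(\ell)/\sigma^2$ therefore gives a simple pole $-F(0)\delta/\alpha$. Since $\partial_Le^{-\alpha\ell}=-2\alpha e^{-\alpha\ell}$, we have
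$$\partial_L\,\mathrm{Pf}f=\mathrm{Pf}\,\partial_Lf+2F(0)\,\delta .\tag{9}$$
An invariant $\sigma^{-3}$ singularity adds constant multiples of $\Box\delta$ and $\delta$.

## III. The One and Two Loop Subdiagrams

If the time integration is extended to the infinite past, $a^s$ is an eigenfunction of any invariant kernel $k(\sigma)$. Call the eigenvalue $\widehat k(s)$. Appendix B shows that, for a polynomial $p$,
$$\int_zk\,p(n)\simeq\widehat k(\partial_n)\,p(n)\Big|_{n=N},\qquad\partial_n^{-1}\equiv\int_0^ndn ,\tag{10}$$
where $\widehat k$ is expanded about $s=0$. We abbreviate the right side as $\widehat kp$. For a single line this operator is
$$G\equiv\widehat h=\frac1{s(s+3)}=\frac1{3s}-\frac19+\frac s{27}-\dots$$
For a bubble it is
$$\mathcal Bp\equiv\int_zg^2p(n)\simeq\widehat{h^2}\,p+4G\,(N+n)p .\tag{11}$$
With the constants $b_0,b_1$ of (44), we find
$$\begin{aligned}\mathcal B1&\simeq\tfrac43N^2+2N+O(1),\qquad\mathcal Bn\simeq\omega(N)+b_1-\tfrac8{81},\\
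\mathcal Bn^2&\simeq\tfrac23N^4+\tfrac2{27}N^3+(b_0+\tfrac{20}{27})N^2+O(N),\\
\mathcal Bn^3&\simeq\tfrac8{15}N^5-\tfrac16N^4+(b_0+\tfrac{28}{27})N^3+(3b_1-\tfrac89)N^2+O(N),\end{aligned}\tag{12}$$
where
$$\omega(N)\equiv\tfrac89N^3+\tfrac59N^2+\big(2L+\tfrac83\zeta_2-\tfrac{16}3\big)N .\tag{13}$$

We keep the lower order counterterms of [2], including their finite parts. The renormalized coincident line is then $4N$ and the renormalized bubble is $\mathrm{Pf}g^2$. The self-masses of [2] become
$$\Sigma_1=2N\delta,\qquad\Sigma_2\simeq-\tfrac16\mathrm{Pf}g^3+\big[\tfrac18\Box-1-\omega(N)\big]\delta .\tag{14}$$
Appendix E carries out this translation. Up to a constant, $-\omega$ is the snowman graph $-\mathcal Bn$, so (12) independently confirms the two loop logarithms.

## IV. The Nonlocal Diagrams

Two of the five three loop graphs are nonlocal. One is the sunset with $\Sigma_1$ inserted in a line. The other is a chain of two bubbles in parallel with a single line, with symmetry factor $\frac14$. Their sum is
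$$\Sigma_{\rm nl}=g^2D+\tfrac14gC,\qquad D\equiv\int_zg(x;z)\,n\,g(z;x'),\qquad C\equiv\int_zg^2(x;z)\,g^2(z;x').\tag{15}$$

Both follow from the integral of $\sigma^{-A}(x;z)\,a_z^\kappa\,\sigma^{-B}(z;x')$ over all times. Appendix A shows that it equals
$$I(A,B,\kappa)=\frac{\Gamma(2+\kappa)}{\Gamma(A)\Gamma(B)\Gamma(4+\kappa-A-B)}\int_0^\infty\!\!\!\int_0^\infty\!dv\,dw\,\frac{v^{A-1}w^{B-1}(av+a'w)^\kappa}{(1+v+w+\sigma vw)^{2+\kappa}} .\tag{16}$$
This is analytic in the $\sigma$ plane cut along the negative axis, and the polarities are its boundary values.

With $E\equiv e^{\alpha(\xi+N+n)}$ we have, at $\alpha=0$,
$$g=\sigma^{-1}+2\partial_\alpha E,\qquad g^2=\sigma^{-2}+4\sigma^{-1}\partial_\alpha E+4\partial_\alpha^2E .$$
The contribution of $t<0$ must be removed. By (40) it is a transient unless both lines are purely logarithmic. We therefore define, for $i,j\in\{0,1\}$,
$$J_{ij}\equiv e^{\alpha(N-\frac12)+\alpha'(N'-\frac12)}I(i+\alpha,\,j+\alpha',\,\alpha+\alpha'+\kappa)-\delta_{i0}\delta_{j0}\frac{(\alpha+\alpha')\,r(\alpha+\alpha')}{6(2\alpha+2\alpha'+\kappa)},\tag{17}$$
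$$r(\alpha)\equiv\frac{6e^{-\alpha/2}\,\Gamma(2-\alpha)}{\Gamma(1+\alpha)\Gamma(4-2\alpha)}\equiv\sum_jr_j\alpha^j .\tag{18}$$
With all derivatives taken at $\alpha=\alpha'=\kappa=0$, the two integrals are
$$D\simeq\sum_{i,j=0}^1(2\partial_\alpha)^{1-i}(2\partial_{\alpha'})^{1-j}\partial_\kappa J_{ij},\tag{19}$$
$$\begin{aligned}C\simeq{}&\frac{2\ell}{\sigma^2}+16\sum_{i,j=0}^1\partial_\alpha^{2-i}\partial_{\alpha'}^{2-j}J_{ij}\\&+\Big\{4\sum_{j=0}^1\partial_\alpha\partial_{\alpha'}^{2-j}\Big[\alpha\,\sigma_0^\alpha\,e^{\alpha'(N'-\frac12)}I(2+\alpha,\,j+\alpha',\,\alpha')\Big]+(x\leftrightarrow x')\Big\}.\end{aligned}\tag{20}$$
In the last line, $\partial_\alpha\alpha$ takes the finite part of one bubble. The first term comes from the $\sigma^{-2}$ parts of both bubbles and is computed in (39).

These expressions reduce to convergent integrals. Near $(A,B)=(1,1)$, (16) converges as it stands. For $B$ near zero one uses
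$$\int_0^\infty dw\,w^{B-1}F(w)=\frac{F(0)}B+\int_0^\infty dw\,w^{B-1}\big[F(w)-\theta(1-w)F(0)\big],$$
and for $A$ near two the same identity in $1/v$. When both exponents are near zero, one applies it at $\chi=0$, $\chi=1$ and $\rho=0$ in the variables of Appendix A.

The poles at $A=0$ and $B=0$ cancel against the gamma functions. The pole from $\rho=0$ cancels against the last term of (17). Every function differentiated in (19) and (20) is thus analytic at the origin, and the derivatives may be taken under the integral sign.

At short distance, (39) gives
$$D\to\mathcal Bn+N(1-\ell),\qquad C\to\frac{2\ell}{\sigma^2}+\frac{8(\xi+2N)(\ell+1)}{\sigma}.$$
Hence the terms that require a finite part are elementary,
$$\Sigma_{\rm nl}=\frac{\ell}{2\sigma^3}+\frac{\mathcal Bn+N(1-\ell)+(\xi+2N)(3\ell+2)}{\sigma^2}+\text{integrable terms}.\tag{21}$$

## V. The Local Diagrams

The other three graphs are corrections to the line of the one loop tadpole. That line may carry a snowman, a sunset, or two insertions of $\Sigma_1$. Their sum is $\frac12\Phi\,\delta$, where
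$$\Phi=\mathcal B(1+\omega)+T[K],\qquad K\equiv\tfrac16g^3+4nn'g,\qquad T[k]\equiv\int_z\!\int_{z'}g(x;z)\,k(z;z')\,g(z';x).\tag{22}$$
In $T$ we integrate over $z'$ first and then take the finite part at $z=x$.

Section VI will show that a constant in $\Phi$, or a pure number times $N$, is absorbed by counterterms. This is why (22) omits two small terms. The $\frac18\Box$ in (14) gives a pure number times the coincident line $4N$. The transients in (14) give a constant, because by (42) the spatial integral of $g^2$ at fixed $n$ has a limit as $N\to\infty$.

The first term of (22) follows from (12),
$$\begin{aligned}\mathcal B(1+\omega)\simeq{}&\tfrac{64}{135}N^5+\tfrac29N^4+\big(\tfrac{32}9L+\tfrac{128}{27}\zeta_2-\tfrac{722}{81}\big)N^3\\&+\big(\tfrac{20}9L+\tfrac{868}{81}-\tfrac{128}{27}\zeta_2-\tfrac{64}9\zeta_3\big)N^2+O(N).\end{aligned}\tag{23}$$

For the triangle, substitute (5) into $K$,
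$$K=\tfrac16h^3+(n+n')h^2+2(n^2+4nn'+n'^2)h+\text{polynomial}.$$
The term $nn'h$ breaks de Sitter invariance at both vertices, so neither integration is an invariant convolution. We avoid it by differentiating with respect to $N$.

A dilatation preserves every $\sigma$ and the measure while shifting all times by $\epsilon$. Thus $T$ at $N+\epsilon$ equals $T$ at $N$ with three changes:

- Each outer line becomes $g+4\epsilon$.
- $K$ becomes $K+\epsilon\dot K$, where $\dot K\equiv(\partial_n+\partial_{n'})K$ at fixed $\sigma$.
- Both lower limits move to $-\epsilon$.

The last change puts one vertex, say $z$, on the initial surface. If $z'$ is late it must lie in the past light-cone of $x$, and hence within co-moving distance $e^{-n'}$ of it. By (42), the spatial integral of $g(x;z)K(z;z')$ is then
$$\Big\langle\partial_\xi\tfrac16(2\xi)^4\Big\rangle=\tfrac{32}3r_3 ,$$
with corrections that decay exponentially in $n'$. Those corrections integrate to a constant. Either vertex can lie on the surface, so
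$$\frac{d}{dN}T[K]\simeq8\,GU+T[\dot K]+\frac{64}9r_3N+O(1),\qquad U(n')\equiv\int_zK(z;z').\tag{24}$$

Rule (10) and the expansions (44) give
$$U(n)\simeq\tfrac{14}9(n^3+n^2)+\big(4L+\tfrac83\zeta_2-\tfrac{271}{54}\big)n+2L^2-\tfrac{10}3L+\tfrac{26}9\zeta_2-\tfrac{286}{81}.\tag{25}$$
The differentiated kernel is
$$\dot K=2h^2+12(n+n')h+16(n^2+3nn'+n'^2).$$
Its nonpolynomial terms break invariance at no more than one vertex, and they are evaluated in Appendix D. We obtain
$$\begin{aligned}T[\dot K]&\simeq2T[h^2]+24T[nh]+32(Gn^2)(G1)+48(Gn)^2\\&\simeq\tfrac{100}{27}N^4+\tfrac{344}{81}N^3+\big(\tfrac{16}3L+\tfrac{160}9\zeta_2-\tfrac{1834}{81}\big)N^2\\&\quad+\big(8L+\tfrac{176}9\zeta_2-\tfrac{64}9\zeta_3-\tfrac{308}{27}\big)N+O(1).\end{aligned}\tag{26}$$
Integrating (24) now yields
$$\begin{aligned}T[K]\simeq{}&\tfrac{128}{135}N^5+\tfrac{86}{81}N^4+\big(\tfrac{32}9L+\tfrac{64}9\zeta_2-\tfrac{88}9\big)N^3\\&+\big(\tfrac83L^2-\tfrac{20}9L+\tfrac{6026}{243}-\tfrac{80}{27}\zeta_2-\tfrac{32}3\zeta_3\big)N^2+O(N).\end{aligned}\tag{27}$$

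It remains to find the $L$ dependence of the linear term. Equations (9) and (13) give $\partial_L\mathcal B(1+\omega)\simeq4\omega+O(1)$. From (50),
$$\partial_LK=\big(\tfrac16\Box+4n+4L-\tfrac{10}3\big)\delta .$$
The $\Box$ term acts on $g$ to give a contact term, which the outer finite part discards.

The outer finite part also depends on $L$. By (39), $\int_{z'}Kg$ contains $-1/(12\sigma^2)+2N(\ell+1)/\sigma$. After multiplication by $g$, the $N$-dependent coefficient of $\sigma^{-2}$ is $2N(\ell+1)-N/3$. Using (9), we find
$$\partial_L\Phi\simeq8\omega+\big(4L-\tfrac{10}3\big)\mathcal B1+\tfrac{10}3N+O(1).\tag{28}$$
The cubic and quadratic terms agree with (23) and (27). The linear term shows that the coefficient of $N$ in $\Phi$ is $12L^2+(\frac{64}3\zeta_2-46)L$ plus a pure number.

## VI. The Counter Diagrams

All divergences involving one or two vertices have been subtracted as in Section III. For the divergence at which all three vertices meet we use the extension theorem of position space renormalization [16,17]. It says that two extensions of a graph to the total diagonal, both preserving its scaling degree, differ by delta functions with at most as many derivatives as the degree of divergence.

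Apply (5) to every line. Each graph becomes a sum of invariant graphs built from $h$, multiplied by smooth factors. Our finite parts are invariant extensions of these graphs. Away from the total diagonal they agree with the subtractions already made.

A three-vertex graph with $j$ lines $h$ has degree of divergence $2j-8$. For $j=5$, invariance allows only $\Box\delta$ and $\delta$ once the internal vertices are integrated. For $j=4$ the ambiguity is a constant times the remaining smooth line at coincidence, which is $4N$. There is none for $j<4$. Any covariant renormalization with the same lower order counterterms therefore differs from our expression by
$$(c_1\Box+c_2+c_3N)\,\delta .\tag{29}$$
The constants $c_1$ and $c_3$ belong to the leading singularities, which are those of flat space. They are consequently independent of $H/\mu$.

These are exactly the three counter diagrams available at order $\lambda^3$: field strength renormalization, mass renormalization, and the one loop tadpole with $\delta\lambda$ at its vertex. We choose their finite parts so that the local term accompanying $\mathrm{Pf}\,\Sigma_{\rm nl}$ has no $\Box$, no constant, and no $L$-independent term linear in $N$.

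A sudden release of the state can also produce divergences supported at $t=0$. Power counting allows them only in the sunset subgraph, where they require surface counterterms quadratic in $\varphi$. Inserted in the tadpole, these give spatial integrals of two lines at $n=0$. Such integrals tend to constants, so they affect only $c_2$ and the transients.

## VII. The Fully Renormalized Result

We add (15), (23), (27) and the linear term fixed by (28), and restore $H$. The three loop self-mass-squared is
$$\boxed{\,M^2_{3++}\simeq\frac{\lambda^3H^2}{(16\pi^2)^3}\Big\{\mathcal M(\ln a)\,a^4\delta^4(x-x')+\frac{iH^4(aa')^4}{16\pi^2}\,\mathrm{Pf}\Big[g^2D+\frac14gC\Big]_{++}\Big\}\,}\tag{30}$$
with
$$\begin{aligned}\mathcal M(N)={}&\frac{32}{45}N^5+\frac{52}{81}N^4+\Big[\frac{32}9L+\frac{80\pi^2-757}{81}\Big]N^3\\&+\Big[\frac43L^2+\frac{4315}{243}-\frac{52\pi^2}{81}-\frac{80}9\zeta(3)\Big]N^2+\Big[6L+\frac{16\pi^2}9-23\Big]LN .\end{aligned}\tag{31}$$
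Here $L=\ln(2\mu/H)$ and $\sigma=\frac14H^2aa'\Delta x^2$. The functions $g$, $D$ and $C$ are given by (5), (19) and (20).

The mixed polarity has no local term,
$$M^2_{3+-}\simeq-\frac{i\lambda^3H^6(aa')^4}{(16\pi^2)^4}\Big[g^2D+\frac14gC\Big]_{+-}.\tag{32}$$
The other two are $M^2_{3--}=-(M^2_{3++})^*$ and $M^2_{3-+}=-(M^2_{3+-})^*$.

The local diagrams also give the variance one order beyond [9,13], in the state used here,
$$\langle\varphi^2\rangle_{\rm ren}\simeq\frac{H^2}{16\pi^2}\Big[4N-2\bar\lambda\,\omega(N)+2\bar\lambda^2\mathcal M(N)+O(\bar\lambda^3)\Big].\tag{33}$$
This holds up to the usual finite additive and multiplicative renormalizations of $\varphi^2$.

## VIII. Discussion

Equations (30)–(32) carry the self-mass one loop beyond [2], with all subleading logarithms included. Three things have not been done. We have not computed the transients. We have not reduced the integrals in (19) and (20) to polylogarithms. We have also not computed the constants that convert the scheme of Section VI to minimal subtraction.

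It was suggested in [2] that the leading logarithms of $M^2$ form a local term, equal to $\lambda N$ times a series in $\lambda N^2$. We can test this at three loops. At leading logarithm order the symmetric part of a line is four times its earlier time, and its spatially integrated retarded part is $\frac13$; compare (42) and [5]. For $N>N'$ the corresponding pairs are
$$g:\ \big(4N',\ \tfrac13\big),\qquad D:\ \big(\tfrac23N^2N'+\tfrac29N'^3,\ \tfrac1{18}(N^2-N'^2)\big),\qquad C:\ \big(\tfrac{64}3N^2N'^2,\ \tfrac{32}9N'(N^2-N'^2)\big).$$
The retarded part of a product follows from the Leibniz rule. For a homogeneous field, (3) then becomes
$$\begin{aligned}-3\frac{d\varphi}{dN}={}&\Big[2\bar\lambda N-\tfrac89\bar\lambda^2N^3+\tfrac{32}{45}\bar\lambda^3N^5\Big]\varphi\\&+\int_0^NdN'\Big[-\tfrac83\bar\lambda^2N'^2+\bar\lambda^3\big(8N^2N'^2-\tfrac{104}{27}N'^4\big)\Big]\varphi(N').\end{aligned}\tag{34}$$
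The suggested counting of logarithms holds, but the leading logarithms are not all local. Acting on a constant, the nonlocal term equals the local one at two loops and is $\frac83$ times as large at three loops. Both three loop terms have the sign of a positive mass-squared.

We end with two checks. The first tests the infrared. The solution of (34) is
$$\frac{\varphi(N)}{\varphi(0)}=1-\tfrac13\bar\lambda N^2+\tfrac{11}{54}\bar\lambda^2N^4-\tfrac{157}{810}\bar\lambda^3N^6+\dots\tag{35}$$
In our units the moments of Starobinsky's Langevin equation obey
$$\frac{d\varphi_j}{dN}=2j(j-1)\varphi_{j-2}-\frac{j\bar\lambda}{18}\varphi_{j+2}.$$
A small initial displacement corresponds to $\varphi_j(0)=\delta_{j1}$, and iteration gives exactly (35) for $\varphi_1$. This extends the comparison made in [3] by one order, and it involves all five graphs.

The second check tests the ultraviolet. The operator $-\Box+m^2+\Sigma$ must be annihilated at $m^2=0$ by
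$$\partial_L+\beta\,\partial_{\bar\lambda}+\beta_m\partial_{m^2}-2\gamma .$$
At order $\bar\lambda^2$, (14) gives $\beta=3\bar\lambda^2$, $\gamma=\bar\lambda^2/12$ and $\beta_m=(4L-\frac{10}3)\bar\lambda^2$. At order $\bar\lambda^3$ the nonlocal terms cancel because $\partial_LC=4g^2$. Let $\beta_3\bar\lambda^3$ be the next term of $\beta$. By (9) and (21), the local terms require
$$\partial_L\mathcal M+2(\omega+5N)-6\omega+2\beta_3N-\tfrac13N-\big(2L-\tfrac53\big)\mathcal B1=\text{constant}.\tag{36}$$
Substituting (28) leaves $(\frac53+10-\frac13+2\beta_3)N$. Hence $\beta_3=-\frac{17}3$, which is the known scheme-independent value [18]. It was not used anywhere in the computation.

## IX. Appendix

### A. The Vertex Integral

Put $u=1/a$, $X=\Delta x^2/4$ and $d=4+\kappa-A-B$. Including the factor $a_z^4$, the integrand of $I$ is $u^Au'^Bu_z^{-d}X_{xz}^{-A}X_{zx'}^{-B}$. Begin in the convergent range $0<A,B<2$, $A+B>\frac32$, $d>0$, $A+B+\kappa>0$.

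Each line contains only positive frequencies with respect to contour ordering. The two early ends of the time contour can therefore be rotated to $u_z\to\mp i\infty$, as is familiar for Bunch-Davies correlators [19]. For Euclidean separation of $x$ and $x'$ the contour becomes a vertical line in the right half plane. The measure becomes the flat Euclidean $d^4z/16\pi^2$.

Combine the denominators with a Feynman parameter $\chi$. Write $u_\chi=\chi u+(1-\chi)u'$ and $Y=\chi(1-\chi)X$. Exponentiating both factors and doing the Gaussian integral gives
$$\begin{aligned}\int\frac{d^4z}{16\pi^2}\frac{\Gamma(A+B)}{(u_\chi+iz_0)^d(z^2/4+Y)^{A+B}}&=\frac1{\Gamma(d)}\int_0^\infty\!\!\!\int_0^\infty\!d\nu\,d\tau\,\nu^{d-1}\tau^{A+B-3}e^{-\nu u_\chi-\tau Y-\nu^2/\tau}\\&=\frac{\Gamma(2+\kappa)}{\Gamma(d)}\int_0^\infty\frac{d\rho\,\rho^{A+B+\kappa-1}}{(1+\rho u_\chi+\rho^2Y)^{2+\kappa}},\end{aligned}$$
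where $\tau=\nu\rho$. The substitution $v=\rho\chi u$, $w=\rho(1-\chi)u'$ yields (16). Other exponents and real times follow by analytic continuation.

Two special cases are Euler integrals,
$$I(A,0,s)=a^s\,\frac{\Gamma(A+s)\Gamma(2-A)}{\Gamma(A)\Gamma(4+s-A)},\tag{37}$$
$$\sigma^{-A}*\sigma^{-B}\equiv I(A,B,0)=\frac{\Gamma(2-A)\Gamma(2-B)}{\Gamma(4-A-B)}\,{}_2F_1(A,B;2;1-\sigma).\tag{38}$$
The nonanalytic part of this hypergeometric function at $\sigma=0$ is
$$\frac{\Gamma(A+B-2)}{\Gamma(A)\Gamma(B)}\,\sigma^{2-A-B}\,{}_2F_1(2-A,2-B;3-A-B;\sigma).$$
Taking finite parts in the exponents gives
$$\begin{gathered}\sigma^{-2}*\sigma^{-2}=\frac{2\ell}{\sigma^2},\qquad\sigma^{-2}*\sigma^{-1-\alpha}\to\frac{\ell+1+O(\alpha^2)}{\sigma^{1+\alpha}},\\\sigma^{-3}*\sigma^{-1}\to-\frac1{2\sigma^2},\qquad\sigma^{-1}*\sigma^{-1}\to(1-\ell)+(2L-2).\end{gathered}\tag{39}$$
The first relation is exact for $\sigma\ne0$, and the others hold as $\sigma\to0$. In the last, $2L-2$ is the integral of $\mathrm{Pf}\,\sigma^{-2}$, which is already included in $\mathcal B$.

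Finally consider the region $n<0$. Seen from there, late points $x$ and $x'$ coincide up to corrections of order $u$, $u'$ and $|\Delta\vec x|$. By scaling, the spatial integral is $a^{-A}a'^{-B}e^{(A+B+\kappa)n}$ times a function of $A+B$. That function is the residue of the first pole in $s$ of (37). The part of $I$ to be removed is therefore
$$\frac{a^{-A}a'^{-B}}{A+B+\kappa}\,\frac{\Gamma(2-A-B)}{\Gamma(A+B)\Gamma(4-2A-2B)},\tag{40}$$
plus terms suppressed by further powers of $u$, $u'$ or $|\Delta\vec x|$.

### B. Invariant Kernels Acting on Functions of Time

The spatial integral of an invariant kernel depends only on $N-n$, and $\widehat k(s)$ is its Laplace transform. It is also the continuation in angular momentum of the harmonic transform on the sphere [20].

Our kernels approach a polynomial $k_\infty(\xi)$ at large $\sigma$. Their spatial integrals are polynomials in $N-n$ plus exponentially decaying remainders. The polynomial gives the poles of $\widehat k$ at $s=0$, and convolution with it is repeated integration from $n=0$. For the remainder the lower limit can be sent to $-\infty$ at the cost of a transient, which gives the regular part of $\widehat k$. This proves (10).

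Define two linear functionals,
$$\overline k\equiv\int_0^1d\sigma\,\sigma(1-\sigma)k,\qquad\langle e^{\alpha\xi}\rangle\equiv\frac{r(\alpha)}6 .$$
Thus $\langle\xi^j\rangle=j!\,r_j/6$, and (18) gives
$$r_0=1,\qquad r_1=\tfrac{13}6,\qquad r_2=\tfrac{329}{72}-2\zeta_2,\qquad r_3=\tfrac{4007}{432}-\tfrac{13}3\zeta_2-2\zeta_3 .$$

For $k=e^{\alpha\xi}$, (37) has the pole $\alpha r(\alpha)/[6(s+\alpha)]$ and the value $\widehat k(0)=\overline k$. Differentiation in $\alpha$ covers $k_\infty$. The rest of $k$ consists of explicit singular powers and a Mellin superposition of decaying powers. For these $\widehat k$ is regular at $s=0$, where it equals $\overline k$. Hence
$$\widehat k(s)=\sum_{j\ge1}\frac{(-1)^{j-1}}{s^j}\big\langle\partial_\xi^jk_\infty\big\rangle+\overline k-\langle k_\infty\rangle+O(s).\tag{41}$$
The same pole determines the spatial integral of a product $F$ of lines that run from $z$ to much later, nearby points,
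$$\int_zF\ \to\ \int dn\,\langle\partial_\xi F\rangle,\qquad\text{with each }g\to2\xi+4n .\tag{42}$$

Let $q\equiv s(s+3)$ and $S_x\equiv\psi(1+x)+\gamma_E$. Expanding (37) about $A=0,1,2$ gives $\widehat h=1/q$ and
$$\widehat{h^2}=2L-2S_{s+1}+\frac4q\Big(S_s+S_{s+2}-\frac12\Big)-\frac{8(q+3)}{q^2(q+2)} .\tag{43}$$
Elementary integration gives
$$\overline h=\tfrac{11}{18},\qquad\overline{h^2}=2L+\tfrac{17}{54},\qquad\overline{h^3}=12L^2-20L+\tfrac{943}{54}.$$
From (43) and (41) we then obtain
$$\begin{gathered}\widehat{h^2}=-\frac4{3s^2}+\frac{26}{9s}+b_0+b_1s+\dots,\qquad\widehat{h^3}=\frac8{s^3}-\frac{8r_1}{s^2}+\frac{8r_2}s+\overline{h^3}-8r_3+\dots,\\b_0=2L+\tfrac83\zeta_2-\tfrac{52}9,\qquad b_1=\tfrac{484}{81}-\tfrac{26}9\zeta_2-\tfrac83\zeta_3 .\end{gathered}\tag{44}$$

### C. Two Convolutions

Let $f_j\equiv h^j*h$. Convolution multiplies eigenvalues, so $\widehat f_j=\widehat{h^j}/q$. Integrating (38) against $\sigma(1-\sigma)$ shows that it also multiplies means, so $\overline{f_j}=\overline{h^j}\;\overline h$. Equation (41) can now be read backwards to find the asymptotic polynomials,
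$$\begin{aligned}f_{1\infty}&=-\tfrac13\xi^2+\xi+\tfrac{313}{108}-\tfrac43\zeta_2,\\f_{2\infty}&=-\tfrac49\xi^3-\tfrac49\xi^2+\big(4L+\tfrac13\big)\xi+\tfrac{685}{54}-\tfrac{52}9\zeta_2 .\end{aligned}\tag{45}$$

We also need $f_1$ itself. As for the chain integrals of [12], it obeys an ordinary differential equation,
$$-\big[\sigma(1-\sigma)\partial_\sigma^2+(2-4\sigma)\partial_\sigma\big]f_1=h-6\overline h .$$
The solution that is regular at $\sigma=1$ and has the required mean is
$$f_1=\tfrac23\mathrm{Li}_2(1-\sigma)-\ln\sigma+\frac{\sigma\ln\sigma}{3(1-\sigma)}+\tfrac{125}{54}-\tfrac23\zeta_2 .$$
Using $\int_0^1d\sigma\,\sigma^{x-1}\mathrm{Li}_2(1-\sigma)=\psi'(1+x)/x$, we find
$$\overline{hf_1}=\tfrac{1423}{972}+\tfrac49\zeta_3 .\tag{46}$$

Now restore the smooth part of the line and remove the early times by (40). This gives $\int_{z'}h^j(z;z')g(z';x)\simeq f_j+P_j$, with
$$P_j=2\,\widehat{h^j}(\partial_n)(N+n)-2^{j+1}\big\langle(\xi-n)^j(\xi-N)\big\rangle .$$
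Explicitly,
$$\begin{aligned}P_1&=\tfrac13n^2+\tfrac{11}9(n+N)-\tfrac{325}{54}+\tfrac83\zeta_2,\\P_2&=-\tfrac49n^3+\big(4L+\tfrac{346}{27}-\tfrac{16}3\zeta_2\big)n+\big(4L+\tfrac{17}{27}\big)N-\tfrac{10085}{162}+\tfrac{260}9\zeta_2+\tfrac{32}3\zeta_3 .\end{aligned}\tag{47}$$
The neglected terms come from $n'<0$, where $g(z';x)$ has a limit as $N\to\infty$. For $z$ in the past light-cone of $x$ they decay exponentially in $n$. They therefore contribute only constants to the triangles.

### D. Evaluating the Triangles

Multiply $f_j+P_j$ by $g(x;z)\,p(n)$ and apply (10),
$$T[p\,h^j]\simeq\widehat{hf_j}\,p+2\widehat f_j\,(N+n)p+G\,(P_jp)+O(1).\tag{48}$$
The asymptotic polynomial of $hf_j$ is $2\xi f_{j\infty}$. Equations (41), (45) and (46) give
$$\begin{aligned}\widehat{hf_1}&=-\frac2{3s^3}+\frac7{9s^2}+\frac{\frac89\zeta_2-\frac{103}{162}}s+\tfrac{1219}{486}-\tfrac{16}{27}\zeta_2-\tfrac89\zeta_3+O(s),\\\widehat{hf_2}&=\frac{32}{9s^4}-\frac{232}{27s^3}+\frac{\frac{1454}{81}-\frac{64}9\zeta_2-\frac83L}{s^2}+\frac{\frac{52}9L-\frac{15713}{486}+\frac{412}{27}\zeta_2+\frac{64}9\zeta_3}s+O(1).\end{aligned}$$
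Substitution in (48) yields the two integrals used in (26),
$$\begin{aligned}T[nh]&\simeq\tfrac1{18}N^4+\tfrac{25}{81}N^3+\big(\tfrac89\zeta_2-\tfrac{38}{27}\big)N^2+\big(\tfrac{775}{243}-\tfrac89\zeta_2-\tfrac89\zeta_3\big)N+O(1),\\T[h^2]&\simeq-\tfrac2{27}N^4+\tfrac8{81}N^3+\big(\tfrac83L+\tfrac{355}{81}-\tfrac{16}9\zeta_2\big)N^2\\&\quad+\big(4L-\tfrac{10574}{243}+\tfrac{184}9\zeta_2+\tfrac{64}9\zeta_3\big)N+O(1).\end{aligned}\tag{49}$$

### E. Translating the Two Loop Result

We compare distributions by letting them act on $a^s$, on which $-\Box=q$. Expanding (37) about $A=2$ shows that $\mathrm{Pf}\,\sigma^{-2}$ acts as $2L-2S_{s+1}$. Likewise, the $\sigma^{-3}$ and $\sigma^{-2}$ terms of $\mathrm{Pf}g^3$ act as
$$\begin{aligned}&(q+2)\big(S_{s+2}-L-\tfrac34\big)-s-\tfrac92+12L^2-18L\\&\quad+18S_{s+1}-12S_{s+1}^2+24N(L-S_{s+1})-12\psi'(2+s).\end{aligned}\tag{50}$$

With $\Lambda\equiv\ln(\mu^2\Delta x^2)$, the corresponding terms in [2] are
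$$-\frac4{(aa')^2}\partial^2\frac\Lambda{\Delta x^2}+2N\delta\qquad\text{and}\qquad-\frac2{(aa')^3}\partial^4\frac\Lambda{\Delta x^2}+\frac{12}{(aa')^2}\partial^2\frac{(3-4L)\Lambda+\Lambda^2}{\Delta x^2}.$$
The Euclidean Fourier transform of $e^{\epsilon\Lambda}/x^2$ at momentum $\nu$ is
$$\frac{4\pi^2}{\nu^2}\Big(\frac{2\mu e^{-\gamma_E}}{\nu}\Big)^{2\epsilon}\big[1+O(\epsilon^3)\big].$$
Write each power of $a'$ as a Laplace integral over $\nu$, as in Appendix A, and put $\vartheta\equiv S_{s+1}+N-L$. The first expression acts as $2N-2\vartheta$, which agrees with $\mathrm{Pf}\,\sigma^{-2}$. The second acts as
$$(q+2)(S_{s+2}+N-L)+(18-24L)\vartheta-12\vartheta^2-12\psi'(2+s).$$
This exceeds (50) by
$$(q+2)\big(N+\tfrac34\big)+s+\tfrac92+(18-24L)N-12N^2 .$$
Multiply the excess by $-\frac16$ and add the nontransient local terms of [2], which are
$$\tfrac16(Nq+s)-\tfrac89N^3-\tfrac{23}9N^2+\big(\tfrac{26}3-6L-\tfrac83\zeta_2\big)N .$$
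The sum is $-\frac18q-1-\omega(N)$, which establishes (14).
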